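\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\calh{{\cal H}}
\def\calf{{\cal F}}
\def\calg{{\cal G}}
\def\call{{\cal L}}
\def\calu{{\cal U}}
\def\eps{\varepsilon}
\def\Lip{{\rm Lip}}

\title{A Sharp Regularity Threshold for the Optimal Control of the Heat Equation
on the Halfline with Dirichlet Boundary Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the finite horizon and the stationary Hamilton-Jacobi-Bellman equations of a
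semilinear heat equation on the halfline with control and white noise in the Dirichlet
condition. Neither differentiability of the costs nor dissipativity is assumed. For a
Lipschitz nonlinearity it suffices that the costs be H\"older continuous with any exponent.
If the derivative of the nonlinearity is also Lipschitz, the modulus of continuity
$|\log r|^{-a}$ suffices for every $a>1$. For $a=1$ both results are false.
\end{abstract}

\section{Introduction}

This paper concerns the state equation
\begin{equation}\label{concrete}
\left\{\begin{array}{l}
\displaystyle\frac{\partial y}{\partial s}(s,\xi)=\frac{\partial^2y}{\partial\xi^2}(s,\xi)
-My(s,\xi)+f(s,y(s,\xi)),\qquad s>t,\ \xi>0,\\[2mm]
y(t,\xi)=x(\xi),\qquad y(s,0)=u_s+\dot W_s,
\end{array}\right.
\end{equation}
where $W$ is a real Wiener process and the control $u$ takes values in a compact subset of
$\R$. The state $X_s^u=y(s,\cdot)$ lives in a weighted $L^2$ space $\calh$, see
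\cite{AlBo,FaGo}. Noise and control enter its equation through a vector $B$ which does not
belong to $\calh$. We minimize one of the costs
\begin{equation}\label{costs}
\E\int_t^TL(s,X^u_s,u_s)\,ds+\E\,\Phi(X^u_T),\qquad\quad
\E\int_0^\infty e^{-\mu s}L(X^u_s,u_s)\,ds .
\end{equation}
If $\call$ is the generator of the uncontrolled state and $\Psi$ is the hamiltonian, the
Hamilton-Jacobi-Bellman equations are formally
\begin{gather}
\partial_tv+\call_tv+\Psi(t,x,\nabla v\,B)=0,\qquad v(T,\cdot)=\Phi,\label{HJB}\\
\call v-\mu v+\Psi(x,\nabla v\,B)=0.\label{HJBs}
\end{gather}
The optimal feedback is a function of the directional derivative $\nabla^Bv=\nabla v\,B$.
The problem is to know when this derivative exists.

Masiero \cite[Theorems 4.1 and 7.1]{Ma} solved both equations in the mild sense by the
backward equation method of \cite{FuTe,DeFuTe,HuTe}. There $f$, $\Phi$ and $\Psi$ are
continuously differentiable in the G\^ateaux sense, and for (\ref{HJBs}) the damping $M$
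must be large compared with the Lipschitz constant of $f$. The regularity of $v$ is
inherited from the data. The usual source of smoothing, the strong Feller property, is not
available, because the heat equation on the halfline is not null controllable \cite{MiZu}.

Several approaches to nonsmooth data exist for related equations. The generalized gradient
of \cite{FuTe2}, for Lipschitz data, is a Borel function defined through joint quadratic
variations, and need not be a derivative. Viscosity solutions \cite{Sw} do not provide a
derivative either. Partial smoothing \cite{GoMa1,GoMa2,BoGo,BodF} does, and it now reaches
every discount factor \cite{BoFu}. It requires linear dynamics, and costs that depend on
the state through an operator satisfying a controllability condition. For path-dependent
equations the analogous vertical derivative is obtained in \cite{BLT} for differentiable
coefficients, and in \cite{BoTa} for H\"older coefficients depending on two scalar
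functionals. As far as we know, the assumptions of \cite{Ma} have not been weakened for
(\ref{concrete}) with costs depending on the whole state.

We prove the following in Theorems \ref{main}, \ref{sharp}, \ref{maininf} and
\ref{sharpinf}. Throughout, $\Psi$ is only Lipschitz in its last variable.
\begin{enumerate}
\item If $f$ is Lipschitz and $\Phi,\Psi$ are H\"older continuous in $x$, with any
exponent, then (\ref{HJB}) and (\ref{HJBs}) have a unique mild solution. The derivative
$\nabla^Bv$ exists at every point and is continuous. This holds for every $M\in\R$ and
every $\mu>0$.
\item If $\partial_yf$ is Lipschitz too, the same is true for data with modulus of
continuity $|\log r|^{-a}$, for every $a>1$.
\item The range $a>1$ is exact. For $a=1$ each of the two equations may have no mild
solution, even when $f=0$.
\end{enumerate}
Unlike the solutions of \cite{Ma}, ours are required to be differentiable only along $B$.
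This cannot be avoided: without damping, G\^ateaux differentiability may fail even for
smooth data (Proposition \ref{nogateaux}). We do not know whether statement 2 holds when
$f$ is merely Lipschitz.

The main step is an inequality for the transition semigroup, of the form
\[
\|\nabla^BP_{t,s}\phi\|\le C(s-t)^{-1/2}\|\phi\|^{1-\vartheta}\|\phi\|_\omega^{\vartheta},
\qquad \vartheta<1,
\]
where $\|\cdot\|$ is a weighted supremum norm and $\omega$ is the modulus of continuity.
We prove it by cancelling most of the effect of a boundary impulse with a shift of the
noise. This idea comes from the work on the asymptotic strong Feller property \cite{HaMa};
see \cite{Ha} for its Girsanov form and \cite{LXZ} for its combination with Carleman
estimates. Here the time interval is short, and we need to know how the cost of the shift
grows with the precision. For Lipschitz $f$ we build an adapted shift in the similarity
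variables of \cite{MiZu}. For the sharp result we prove a Carleman estimate with a new
explicit weight and use the duality method of \cite{FuIm}.

Section 2 treats the forward equation and Section 3 the backward equation. Section 4 deals
with (\ref{HJB}) and Section 5 with the corresponding control problem. Sections 6 and 7 do
the same for the infinite horizon.

\section{The forward equation}

\subsection{Reformulation of the state equation}

Fix $\theta\in(0,1)$. Let $\calh$, with norm $|\cdot|$, be the $L^2$ space on $(0,\infty)$
with weight $\xi^{1+\theta}$ or $\xi^{1+\theta}\wedge1$. Unweighted $L^2$ norms, in any
variables, are written $|\cdot|_2$. The Dirichlet heat semigroup extends to an analytic
semigroup $e^{tA}$ on $\calh$, see \cite{FaGo}. We use $B$ only through the boundary kernel
\[
k_t(\xi):=(e^{tA}B)(\xi)=\xi\,(4\pi t^3)^{-1/2}e^{-\xi^2/4t}.
\]
With $\nu=\frac12-\frac\theta4<\frac12$ it satisfies
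\begin{equation}\label{kernel}
e^{sA}k_t=k_{s+t},\qquad |k_t|\le Ct^{-\nu},\qquad
\int_0^\infty k_t(\xi)^2\,dt=\frac1{\pi\xi^2}.
\end{equation}
We absorb the term $-My$ into $f$, and we set $\omega_a(r)=(1+\log^+\frac1r)^{-a}$.

\begin{hypothesis}\label{hypf}
The function $f$ is measurable, $f(s,0)=0$, and $f(s,\cdot)$ is Lipschitz with constant
$K$. The modulus $\omega$ is of one of two kinds:
\begin{itemize}
\item[\rm(H)] $\omega(r)=(r\wedge1)^\alpha$ with $\alpha\in(0,1]$;
\item[\rm(L)] $\omega=\omega_a$ with $a>1$. In this case we also assume that
$\partial_yf(s,\cdot)$ exists and is Lipschitz with constant $K$.
\end{itemize}
\end{hypothesis}

The condition $f(s,0)=0$ is implicit in \cite{Ma}: it is necessary for
$F(s,x)=f(s,x(\cdot))$ to map $\calh$ into itself. For $x\in\calh$ and $h\in\R$ consider
\begin{equation}\label{state}
X_s=e^{(s-t)A}x+hk_{s-t}+\int_t^se^{(s-r)A}F(r,X_r)\,dr+\int_t^sk_{s-r}\,(u_r\,dr+dW_r).
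\end{equation}
For $h=0$ this is the mild form of (\ref{concrete}). The stochastic convolution is
continuous in $\calh$, so a contraction argument gives a unique solution. For $u=0$ we
call it $X^{t,x+hB}$. The process $X^{t,x}$ is Markov. Extended by $x$ before time $t$, it
depends continuously on $(t,x)$ in $L^p(\Omega;C([0,T];\calh))$ for all $p<\infty$. These
facts, from \cite[Section 2]{Ma}, use only the Lipschitz property of $F$.

By the Gronwall lemma, adding a term $d_s$ to the right side of (\ref{state}) changes
$X_s$ by at most
\begin{equation}\label{gron}
|d_s|+C\int_t^s|d_r|\,dr .
\end{equation}
In the same way
\begin{equation}\label{flow}
|X^{t,x}_s-X^{t,x'}_s|\le Ce^{C(s-t)}|x-x'|,\qquad
\|X_s^{t,x+hB}\|_{L^p(\Omega;\calh)}\le C_p\big(1+|x|+|h|(s-t)^{-\nu}\big).
\end{equation}
In the first bound $C$ does not depend on $T$. The second also holds with $k_\eps$ in
place of $B$, uniformly in $\eps>0$.

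Let $w$ be either $w(x)=1+|x|^2$ or $w\equiv1$. For $\phi:\calh\to\R$ put
\[
\|\phi\|=\sup_x\frac{|\phi(x)|}{w(x)},\qquad
\|\phi\|_\omega=\|\phi\|+\sup_{x\ne x'}\frac{|\phi(x)-\phi(x')|}{(w(x)+w(x'))\,\omega(|x-x'|)} .
\]
The Banach space defined by the second norm is $C_\omega$. When $\omega(r)=r\wedge1$ we
write $\|\phi\|_\Lip$. By (\ref{flow}) the operators $P_{t,s}\phi(x)=\E\phi(X^{t,x}_s)$,
$0\le t\le s\le T$, are uniformly bounded in all these norms.

\begin{definition}
A function $\phi:\calh\to\R$ is $B$-differentiable if for all $x,h$ the limit
$\phi(x+hB):=\lim_{\eps\downarrow0}\phi(x+hk_\eps)$ exists, and $h\mapsto\phi(x+hB)$ is
differentiable at $0$. The derivative is denoted by $\nabla^B\phi(x)$.
\end{definition}

If $\phi$ is continuous, $\|\phi\|<\infty$ and $t<s$, then (\ref{gron}) gives
$P_{t,s}\phi(x+hB)=\E\phi(X_s^{t,x+hB})$.

To identify martingale parts we use the quantity
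\[
D_\delta v(t,x)=\delta^{-1}\E\big[v(t+\delta,X^{t,x}_{t+\delta})(W_{t+\delta}-W_t)\big].
\]

\begin{lemma}\label{joint}
Let $v$ be continuous with $|v|\le Cw$, and let $X=X^{t,x}$. Suppose that
\begin{equation}\label{ito}
v(s,X_s)=v(t,x)-\int_t^sg_r\,dr+\int_t^sZ_r\,dW_r,\qquad s\in[t,\tau],
\end{equation}
with adapted $g,Z\in L^2(\Omega\times[t,\tau])$. Then $D_\delta v(\cdot,X)\to Z$ in
$L^2(\Omega\times[t,\tau'])$ as $\delta\downarrow0$, for every $\tau'<\tau$. If
$Z=\zeta(\cdot,X)$ with $\zeta$ continuous and $|\zeta|\le Cw$, then
$D_\delta v(t,x)\to\zeta(t,x)$.
\end{lemma}

\begin{proof}
The Markov property and the It\^o isometry give
\[
\Big|D_\delta v(s,X_s)-\E^{\calf_s}\frac1\delta\int_s^{s+\delta}Z_r\,dr\Big|^2
\le\E^{\calf_s}\int_s^{s+\delta}g_r^2\,dr .
\]
Integrate in $s$ and over $\Omega$ for the first claim. Take $s=t$ for the second.
\end{proof}

\subsection{Control of the linearized equation}

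Let $V(t,\xi)$ be measurable with $|V|\le K$. We look for a control which nearly cancels
the initial impulse in
\begin{equation}\label{lin}
\rho_t=hk_t+\int_0^te^{(t-r)A}V_r\rho_r\,dr+\int_0^tk_{t-r}u_r\,dr .
\end{equation}
The first construction does not require knowledge of $V$.

\begin{lemma}\label{feedback}
For each integer $n\ge1$ there are $R\ge3$, $s_0\in(0,1]$ and $C$ with the following
property. Let $s\le s_0$, let $J\ge1$ be an integer and put $t_j=R^{j-J}s$. There is a
rule, independent of $V$, which sets $u=0$ on $[0,t_0)$ and defines $u$ on $[t_j,t_{j+1})$
as a linear function of $\rho_{t_j}$, such that
\[
|u|_2\le C|h|s^{-1/2}R^{J/2},\qquad|\rho_s|\le C|h|s^{-1/2}R^{-nJ}.
\]
\end{lemma}

\begin{proof}
Put $N_t(\rho)=t^{3/4}|e^{\xi^2/8t}\rho|_2$, so that $|\rho|\le Ct^{-\nu}N_t(\rho)$. The
functions $g_i(t)=t^i\partial_t^ik_t$, $i\ge0$, are multiples of the odd Hermite
polynomials in $\xi/2\sqrt t$ times $e^{-\xi^2/4t}$. Hence they are a complete orthogonal
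system for $N_t$, and their norms do not depend on $t$. Moreover
\[
e^{(t'-t)A}g_i(t)=(t/t')^ig_i(t'),\qquad
k_{t'-r}=\sum_i\frac{(-r/t')^i}{i!}\,g_i(t')\quad(0\le r<t').
\]
In particular $N_{t'}(e^{(t'-t)A}\rho)\le N_t(\rho)$.

Let $t=t_j$ and $\rho_t=\sum c_ig_i(t)$. On $[t,2t]$ let $u$ be the polynomial of degree
at most $n$ with
\[
c_i+\frac1{i!}\int_t^{2t}(-r/t)^iu_r\,dr=0,\qquad0\le i\le n,
\]
and let $u=0$ on $(2t,Rt)$. Then $\sup|u|\le C_nt^{-1}N_t(\rho_t)$.

Let $\rho^0$ be the evolution from $\rho_t$ with this control and with $V=0$. Since
$N_{t'}(\int_0^{t'}k_r\,dr)=Ct'$, we have $N_{t'}(\rho^0_{t'})\le C_nN_t(\rho_t)$ for
$t'\in[t,3t]$, and then for all $t'\in[t,Rt]$. The first $n+1$ coefficients of
$\rho^0_{3t}$ vanish. Therefore, for $R$ large,
\[
N_{Rt}(\rho^0_{Rt})\le C_n(3/R)^{n+1}N_t(\rho_t)\le\tfrac12R^{-n}N_t(\rho_t).
\]
Picard iteration in the norms $N_{t'}$ gives
$N_{Rt}(\rho_{Rt}-\rho^0_{Rt})\le C_n(e^{Ks}-1)N_t(\rho_t)$, and also
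$N_{t_0}(\rho_{t_0})\le C|h|$. For $s_0$ small we conclude that
$N_{t_j}(\rho_{t_j})\le C|h|R^{-nj}$. Both estimates follow.
\end{proof}

The second construction is much cheaper, but it uses future values of $V$. It rests on a
Carleman estimate. Put $\sigma(t,\xi)=\min(t,\xi\sqrt t)$.

\begin{proposition}\label{carleman}
Let $0<\eps\le\frac1{24}$ and $\gamma=\frac12-2\eps$. There are $c,C>0$, depending only on
$\eps$, and for each $\delta>0$ a smooth function $\varphi$ on
$[\delta,\infty)\times[0,\infty)$, such that
\begin{equation}\label{phibounds}
\varphi(t,\xi)\ge\frac{\xi^2}{16t}+c\Big(\frac t\delta\Big)^\gamma-C,\qquad
\varphi(\delta,\xi)\le\frac{\xi^2}{8\delta}+\frac{C\xi}{\sqrt\delta},
\end{equation}
and such that, for all $s>\delta$ and $p\in C_c^\infty([\delta,s)\times[0,\infty))$ with
$p(\cdot,0)=0$,
\begin{equation}\label{carl}
|\xi^{-1}(e^{-\varphi}p)(\delta,\cdot)|_2+|\sigma^{-1}e^{-\varphi}p|_2
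\le C|e^{-\varphi}(p_t+p_{\xi\xi})|_2+C\delta^{-1/4}|(e^{-\varphi}p_\xi)(\cdot,0)|_2 .
\end{equation}
\end{proposition}

\begin{proof}
{\em Step 1: the profile.} For $m\ge1$ set
\[
b=\tfrac12\sqrt{m+m^3},\quad\eta=4b(1-m^{-2}),\quad
\Theta=\tfrac12(m^3+2m-3m^{-1}),\quad D=3m^2+2+3m^{-2}.
\]
Then $d\Theta/dm=b\,d\eta/dm=D/2$. So $m\mapsto\eta$ is a diffeomorphism of $[1,\infty)$
onto $[0,\infty)$. We take $\eta$ as the variable and write a prime for $d/d\eta$. Thus
\[
m'=\frac{2b}D,\qquad\Theta'=b,\qquad b'=\frac{1+3m^2}{4D}\in\Big[\frac18,\frac14\Big],
\qquad\frac{\eta^2}{16}\le\Theta\le\frac{\eta^2}8+\eta,
\]
and $b'''$ is bounded. Define $\mathsf e=\mathsf e_0+\eps\mathsf e_1$, where
\[
\mathsf e_0=\tfrac12\Theta-\tfrac34\eta b+b^2=\tfrac14(3m-m^3)\le\tfrac12,\qquad
\mathsf e_1=\eta b-2\Theta=-2(m-m^{-1})\le0 .
\]
From the identities
\[
\tfrac12-4b'=\frac{3(m^{-2}-m^2)}{2D},\quad
(2b-\tfrac34\eta)m'=\frac{(1+m^2)(3-m^2)}{2mD},\quad\eta m'=\frac{2(m^3-m^{-1})}D
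\]
we find that the terms of order zero in $\eps$ cancel in the following expression:
\begin{gather*}
\mathsf q:=(\tfrac12+2\eps-4b')\,\mathsf e-\big(2b-(\tfrac34-\eps)\eta\big)\mathsf e'
=\eps\,\mathsf q_1+\eps^2(2\mathsf e_1-\eta\mathsf e_1'),\\
\mathsf q_1=(4m^3-2m+8m^{-1}+6m^{-3})/D .
\end{gather*}
Now $D(\mathsf q_1-m)=m^3-4m+5m^{-1}+6m^{-3}>0$. Also, with $z=m-1\ge0$,
\[
2m^3D(\mathsf q_1-\tfrac32)=(8-8z+4z^2)+48z^3+71z^4+39z^5+8z^6>0 .
\]
Since $2\mathsf e_1-\eta\mathsf e_1'\ge-4m$, we obtain
$\mathsf q\ge\eps(1-4\eps)\mathsf q_1\ge\frac54\eps$.

{\em Step 2: the weight.} For a constant $\Lambda_0\ge1$ to be chosen, let
\begin{gather*}
\Lambda(t)=\Lambda_0(t/\delta)^{\gamma/2},\qquad
\beta(t)=\eps-(\tfrac12+\eps)(t/\delta)^{-\eps/8}\in[-\tfrac12,\eps],\\
\varphi(t,\xi)=\Lambda(t)^2\,\Theta\Big(\frac\xi{\Lambda(t)\sqrt t}\Big)
+\int_\delta^t\Lambda(r)^2\beta(r)\,\frac{dr}r .
\end{gather*}
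The bounds on $\Theta$, together with $\beta\to\eps$ as $t/\delta\to\infty$, give
(\ref{phibounds}). We have
\[
0\le\varphi_\xi(t,0)\le\Lambda_0\delta^{-1/2},\qquad\varphi_{\xi\xi}=b'/t,\qquad
|\varphi_{\xi\xi\xi\xi}|\le t^{-2}\sup|b'''|.
\]
Furthermore $E:=\varphi_t+\varphi_\xi^2=\Lambda^2t^{-1}(\mathsf e+\beta)$. Hence
$E\le\Lambda^2/t$ and $E(\delta,\cdot)\le0$. Finally
\[
Q:=-E_t-2\varphi_\xi E_\xi-4\varphi_{\xi\xi}E
=\frac{\Lambda^2}{t^2}\Big(\mathsf q+(\tfrac12+2\eps-4b')\beta-t\frac{d\beta}{dt}\Big)
\ge\frac{\Lambda^2}{t^2}\Big(\frac54\eps-\eps-\frac\eps8\Big)=\frac{\eps\Lambda^2}{8t^2},
\]
because $\frac12+2\eps-4b'\in[-\frac12,2\eps]$.

{\em Step 3: integration by parts.} Put $q=e^{-\varphi}p$, $\eps_1=\eps/32$ and
\[
S_1=q_{\xi\xi}+Eq,\qquad S_2=q_t+2\varphi_\xi q_\xi-(\varphi_{\xi\xi}+\eps_1/t)q .
\]
Then $e^{-\varphi}(p_t+p_{\xi\xi})=S_1+S_2+(2\varphi_{\xi\xi}+\eps_1/t)q$, so that
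\[
2\iint S_1S_2\le|S_1+S_2|_2^2\le2|e^{-\varphi}(p_t+p_{\xi\xi})|_2^2+2|q/t|_2^2 .
\]
Since $q$ vanishes for $\xi=0$ and for $t=s$, integration by parts gives
\begin{align*}
2\iint S_1S_2={}&\iint\Big[\frac{2\eps_1}tq_\xi^2
+\Big(Q-\frac{2\eps_1}tE-\varphi_{\xi\xi\xi\xi}\Big)q^2\Big]\\
&+\int_0^\infty(q_\xi^2-Eq^2)(\delta,\xi)\,d\xi-2\int_\delta^s(\varphi_\xi q_\xi^2)(t,0)\,dt .
\end{align*}
Here $Q-2\eps_1E/t\ge\eps\Lambda_0^2/(16t^2)$. Choose $\Lambda_0$ with
$\eps\Lambda_0^2/16\ge3+\sup|b'''|$. Then the right side of (\ref{carl}) bounds
$|q_\xi(\delta,\cdot)|_2+|t^{-1/2}q_\xi|_2+|q/t|_2$. Hardy's inequality
$|q/\xi|_2\le2|q_\xi|_2$, at each fixed time, completes the proof.
\end{proof}

\begin{corollary}\label{dual}
There is a linear map $\calg:(\rho_\delta,g)\mapsto(\rho,u)$, defined for $L^2$ data which
make the right side of (\ref{G}) finite, such that $\rho$ is the mild solution on
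$(\delta,s)$ of $\partial_t\rho=\partial^2_\xi\rho+g$, $\rho(t,0)=u_t$, with initial value
$\rho_\delta$, and
\begin{equation}\label{G}
|e^\varphi\rho|_2+\delta^{1/4}|e^{\varphi(\cdot,0)}u|_2
\le C\big(|\xi e^{\varphi(\delta,\cdot)}\rho_\delta|_2+|\sigma e^\varphi g|_2\big).
\end{equation}
\end{corollary}

\begin{proof}
By (\ref{carl}), $\int\rho_\delta\,p(\delta,\cdot)+\iint gp$ is a bounded linear
functional of the pair
\[
\big(e^{-\varphi}(p_t+p_{\xi\xi}),\ \delta^{-1/4}(e^{-\varphi}p_\xi)(\cdot,0)\big)\in L^2\times L^2 .
\]
Its Riesz representative in the closure of the space of such pairs gives $(\rho,u)$,
linear in the data, satisfying (\ref{G}) and
\[
\iint\rho\,(p_t+p_{\xi\xi})+\int u\,p_\xi(\cdot,0)+\int\rho_\delta\,p(\delta,\cdot)+\iint gp=0
\qquad\text{for all }p .
\]
The mild solution with data $\rho_\delta,g,u$ is square integrable, because
$|k_t|_2=Ct^{-3/4}$, and it satisfies the same identity. The odd extension of the
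difference is an $L^2$ solution of the heat equation on the line with zero initial value.
So it vanishes.
\end{proof}

\subsection{Regular dependence on the initial condition in the direction $B$}

Assume Hypothesis \ref{hypf}. Fix any $\vartheta\in(0,1)$ in case (H), and any
$\vartheta\in(1/a,1)$ in case (L).

\begin{proposition}\label{basic}
For $0\le t<s\le T$, $h^2\le s-t$, $0<r\le1$ and $\|\phi\|_\Lip<\infty$,
\begin{equation}\label{basiceq}
|P_{t,s}\phi(x+hB)-P_{t,s}\phi(x)|\le\frac{C\,w(x)\,|h|}{\sqrt{s-t}}
\big(\omega(r)^{-\vartheta}\|\phi\|+r^2\|\phi\|_\Lip\big).
\end{equation}
\end{proposition}

\begin{proof}
By (\ref{flow}) the left side is at most $Cw(x)\|\phi\|$. We may take $t=0$. We may also
assume that $s\le s_0$, for a small fixed $s_0\le1$. Indeed, for larger $s$ apply the
result to $P_{s_0,s}\phi$ if $h^2\le s_0$, and use the bound just noted otherwise.

{\em Case} (H). In Lemma \ref{feedback} take $n\ge1/(\alpha\vartheta)$ and the least
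$J\ge1$ with $R^{-nJ}\le r^2$. Then $R^{J/2}\le C\omega(r)^{-\vartheta}$. Let
$X=X^{0,x}$. Solve (\ref{state}) interval by interval, with $u$ given by the rule of the
lemma applied to $\rho=\tilde X-X$, where $\tilde X$ is the solution. Then $u$ is adapted,
and $\rho$ solves (\ref{lin}) with $V$ a difference quotient of $f$. Hence, almost surely,
\[
|u|_2\le U:=C|h|s^{-1/2}\omega(r)^{-\vartheta},\qquad|\tilde X_s-X_s|\le C|h|s^{-1/2}r^2 .
\]
If $U>1$ there is nothing to prove. Otherwise
${\cal E}=\exp(-\int u\,dW-\frac12|u|_2^2)$ satisfies
$\E({\cal E}-1)^2\le e^{U^2}-1\le2U^2$. By the Girsanov theorem the difference in
(\ref{basiceq}) equals
\[
\E[({\cal E}-1)\phi(\tilde X_s)]+\E[\phi(\tilde X_s)-\phi(X_s)],
\]
and the estimate follows.

{\em Case} (L). The inequality is stable under mollification of $f$, and under
finite-dimensional projection and mollification of $\phi$. So we may assume that
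$\partial_y^3f$ is bounded, that $\phi\in C^1$, and that
$|\nabla\phi|\le Cw\|\phi\|_\Lip$. No constant below depends on $\partial_y^3f$. It is
enough to bound
\[
\frac d{dh}\E\phi(X_s)=\E\,\nabla\phi(X_s)\partial_hX_s,\qquad X=X^{0,x+hB},\quad h^2\le s .
\]
Let $V=\partial_yf(\cdot,X)$. Then $\partial_hX$ solves (\ref{lin}) with impulse $1$ and
no control. Write $\partial_\psi X$ for the solution with impulse $0$ and control $\psi$.
Positivity of the heat kernel and (\ref{kernel}) give
\begin{equation}\label{pointwise}
|\partial_hX_t(\xi)|\le Ck_t(\xi),\qquad
|\partial_\psi X_t(\xi)|\le C\int_0^tk_{t-t'}(\xi)|\psi_{t'}|\,dt'\le C\xi^{-1}|\psi|_2 .
\end{equation}

Choose $\eps$ in Proposition \ref{carleman} so that $1/(2\gamma)\le a\vartheta$. Let
$\delta\le s/2$ and $\rho_\delta=\partial_hX_\delta$. By (\ref{phibounds}) and
(\ref{pointwise}), $|\xi e^{\varphi(\delta,\cdot)}\rho_\delta|_2\le C\delta^{-1/4}$. Since
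$\sigma\le s_0$, for small $s_0$ the equation $(\rho,u)=\calg(\rho_\delta,V\rho)$ is
solved by a Neumann series, and
\begin{equation}\label{rhou}
|e^\varphi\rho|_2\le C\delta^{-1/4},\qquad|e^{\varphi(\cdot,0)}u|_2\le C\delta^{-1/2}.
\end{equation}
With $u=0$ on $[0,\delta]$ we have $\rho=\partial_hX+\partial_uX$. For $t\in[s/2,s]$ the
equation gives $|\rho_s|\le C|\rho_t|+C|u1_{[t,s]}|_2$. We average the square of this
inequality in $t$, and use (\ref{phibounds}), (\ref{rhou}) and
$\xi^{1+\theta}\le C\sqrt s\,e^{\xi^2/8t}$. After decreasing $c$, the result is
\begin{equation}\label{final}
|\rho_s|\le Cs^{-1/2}e^{-c(s/\delta)^\gamma}.
\end{equation}

The control $u$ is not adapted, so we integrate by parts. Let $(\psi_i)$ be an orthonormal
basis of $L^2(\delta,s)$ made of bounded functions, and put
$u^i=\langle u,\psi_i\rangle$ and $W(\psi_i)=\int\psi_i\,dW$. Fix $n$, and condition on
the part of $W$ independent of $W(\psi_1),\dots,W(\psi_n)$. Write $\partial_i$ for the
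derivative with respect to $W(\psi_i)$. Then $\partial_iX=\partial_{\psi_i}X$ and
$\partial_i\rho_\delta=0$. Since the $\psi_i$ are bounded, $V$ is a $C^1$ function of
these $n$ variables with values in $L^\infty$. Hence $(\rho,u)$ is $C^1$, and
\[
(\partial_i\rho,\partial_iu)=\calg(0,V\partial_i\rho+\rho\,\partial_iV),\qquad\text{so that}\qquad
|\partial_iu|_2\le C\delta^{-1/4}|\sigma e^\varphi\rho\,\partial_iV|_2 .
\]
By (\ref{pointwise}), $\sum_i|\partial_iV|^2\le K^2\sum_i|\partial_iX|^2\le C\xi^{-2}$
pointwise. As $\sigma\le\xi$, (\ref{rhou}) yields $\sum_i|\partial_iu|_2^2\le C/\delta$.
For $I_n=\sum_{i\le n}(u^iW(\psi_i)-\partial_iu^i)$, Gaussian integration by parts gives
\[
\E\sum_{i\le n}u^i\,\nabla\phi(X_s)\partial_iX_s=\E[\phi(X_s)I_n],\qquad
\E I_n^2\le\E|u|_2^2+\E\sum_{i\le n}|\partial_iu|_2^2\le C/\delta .
\]
Letting $n\to\infty$ we get
$|\E\nabla\phi(X_s)\partial_uX_s|\le Cw(x)\delta^{-1/2}\|\phi\|$. Together with
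(\ref{final}), this gives
\[
\Big|\frac d{dh}\E\phi(X_s)\Big|\le Cw(x)s^{-1/2}
\big((s/\delta)^{1/2}\|\phi\|+e^{-c(s/\delta)^\gamma}\|\phi\|_\Lip\big).
\]
It remains to take $s/\delta=C(1+\log\frac1r)^{1/\gamma}$ with $C$ large.
\end{proof}

\begin{proposition}\label{smooth}
Let $\phi\in C_\omega$ and $0\le t<s\le T$. Then $P_{t,s}\phi$ is $B$-differentiable, and
$\nabla^BP_{t,s}\phi(x)$ is continuous in $(t,x)\in[0,s)\times\calh$. For $h^2\le s-t$,
\begin{equation}\label{interp}
|P_{t,s}\phi(x+hB)-P_{t,s}\phi(x)|\le\frac{C\,w(x)\,|h|}{\sqrt{s-t}}\,
\|\phi\|^{1-\vartheta}\|\phi\|_\omega^\vartheta .
\end{equation}
Moreover
\begin{equation}\label{repr}
\phi(X^{t,x}_s)=P_{t,s}\phi(x)+\int_t^s\nabla^BP_{r,s}\phi(X^{t,x}_r)\,dW_r .
\end{equation}
\end{proposition}

\begin{proof}
First let $\|\phi\|_\Lip<\infty$. Let $X^{h,\delta}$ start from $x$ at time $t$, with
control $h\delta^{-1}1_{[t,t+\delta]}$. As $\delta\downarrow0$, the function
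$\tau\mapsto k_\tau-\delta^{-1}\int_0^{\delta\wedge\tau}k_{\tau-r}\,dr$ tends to zero in
$L^1(0,T;\calh)$ and locally uniformly on $(0,T]$. So (\ref{gron}) gives, for $|h|\le1$,
\[
|P_{t,s}\phi(x+hB)-\E\phi(X^{h,\delta}_s)|\le|h|\,w(x)\,o_\delta(1),
\]
where $o_\delta(1)\to0$ uniformly in $h$ and $x$, and locally uniformly in $t<s$. By the
Cameron-Martin formula,
\[
\frac d{dh}\E\phi(X_s^{h,\delta})\Big|_{h=0}
=\delta^{-1}\E[\phi(X^{t,x}_s)(W_{t+\delta}-W_t)]=D_\delta(P_{\cdot,s}\phi)(t,x),
\]
and this is continuous in $(t,x)$. Every limit point of the difference quotient of
$P_{t,s}\phi$ along $B$ lies within $w(x)o_\delta(1)$ of this number. Hence
$\nabla^BP_{t,s}\phi$ exists and is the locally uniform limit of
$D_\delta(P_{\cdot,s}\phi)$. Formula (\ref{repr}) follows from the martingale
representation theorem and Lemma \ref{joint}.

Now let $\|\phi\|_\omega=1$. The function $\phi/w$ is bounded by $1$ and has modulus
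$C\omega$. Choose $r_j\le1$ with $\omega(r_j)=2^{-j}$; then $r_j\le C2^{-j}$. The functions
\[
\phi_j(x)=w(x)\inf_{x'}\Big(\frac{\phi(x')}{w(x')}+\frac{2|x-x'|}{r_j}\Big)
\]
satisfy $\|\phi-\phi_j\|\le C2^{-j}$ and $\|\phi_j\|_\Lip\le C/r_j$. Take $j_0\ge0$ with
$2^{-j_0-1}<\|\phi\|\le2^{-j_0}$, and write
$\phi=\phi_{j_0}+\sum_{j>j_0}(\phi_j-\phi_{j-1})$. For the term of index $j$, the bracket
in (\ref{basiceq}) with $r=r_j$ is at most $C2^{-j(1-\vartheta)}$. Summation gives
(\ref{interp}). It also shows that the series of difference quotients, divided by $w(x)$,
converges uniformly in $h$ and $x$, and locally uniformly in $t<s$. Differentiability and
continuity therefore pass to the limit. So does (\ref{repr}), since
$\phi_j(X_s^{t,x})\to\phi(X_s^{t,x})$ in $L^2$.
\end{proof}

\section{The backward stochastic differential equation}

We consider
\begin{equation}\label{BSDE}
Y^{t,x}_s=\Phi(X^{t,x}_T)+\int_s^T\Psi(r,X^{t,x}_r,Z^{t,x}_r)\,dr-\int_s^TZ^{t,x}_r\,dW_r,
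\qquad s\in[t,T].
\end{equation}

\begin{hypothesis}\label{hyppsi}
$\Phi\in C_\omega$, $\Psi$ is measurable, $|\Psi(t,x,0)|\le Kw(x)$, and
\[
|\Psi(t,x,z)-\Psi(t,x',z')|\le K(w(x)+w(x'))\,\omega(|x-x'|)+K|z-z'| .
\]
\end{hypothesis}

We use the standard theory of backward equations with Lipschitz generator
\cite{EPQ,FuTe}. There is a unique square integrable solution. The $L^2$ norm of the
difference of two solutions is bounded by a constant times the $L^2$ norms of the
differences of the final data and of the generators, the latter evaluated along one
solution. Consequently $v(t,x)=Y^{t,x}_t$ is deterministic and continuous, and
$Y^{t,x}_s=v(s,X_s^{t,x})$. Thus (\ref{ito}) holds with
$g=g^{t,x}=\Psi(\cdot,X^{t,x},Z^{t,x})$. By (\ref{flow}), the same estimates give
$\sup_t\|v(t)\|_\omega\le C$ and
\begin{equation}\label{gbounds}
\E\int_t^T|g_r^{t,x}|^2dr\le Cw(x)^2,\qquad
\E\int_t^T|g_r^{t,x}-g_r^{t,x'}|^2dr\le C(w(x)+w(x'))^2\omega(|x-x'|)^2 .
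\end{equation}

We cannot differentiate (\ref{BSDE}). Instead we compare $v$ with solutions of the linear
equation over short intervals. For any function $v$ with $\sup_t\|v(t)\|_\omega<\infty$
put
\[
\Delta_{t,s}=v(t)-P_{t,s}v(s),\qquad\zeta_{t,s}=\nabla^BP_{t,s}v(s),\qquad t<s .
\]

\begin{lemma}\label{dyadic}
Let $v\in C([0,\tau]\times\calh)$ with $\sup_t\|v(t)\|_\omega<\infty$, and suppose that a
decomposition (\ref{ito}) holds for every $(t,x)$.
\begin{itemize}
\item[\rm(i)] For $t\le t_1<t_2\le\tau$,
\begin{equation}\label{Zapprox}
\E\int_{t_1}^{t_2}|Z_r-\zeta_{r,t_2}(X_r)|^2dr\le(t_2-t_1)\,\E\int_{t_1}^{t_2}g_r^2\,dr .
\end{equation}
\item[\rm(ii)] Suppose that, for some $\kappa>0$ and all $t<s\le\tau$,
\[
\|\Delta_{t,s}\|\le C(s-t),\qquad
\|\Delta_{t,s}\|^{1-\vartheta}\|\Delta_{t,s}\|_\omega^\vartheta\le C(s-t)^{1/2+\kappa}.
\]
Then $v(t)$ is $B$-differentiable for $t<\tau$, and
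$\|\nabla^Bv(t)-\zeta_{t,s}\|\le C(s-t)^\kappa$. The function $\nabla^Bv$ is continuous on
$[0,\tau)\times\calh$, and $Z=\nabla^Bv(\cdot,X)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Express $v(t_2,X_{t_2})-\E^{\calf_{t_1}}v(t_2,X_{t_2})$ by (\ref{ito}) and by
(\ref{repr}). This shows that $\int_{t_1}^{t_2}(Z_r-\zeta_{r,t_2}(X_r))\,dW_r$ equals
$\int_{t_1}^{t_2}g_r\,dr$ minus its conditional expectation.

(ii) With $d_j=2^{-j}(s-t)$ we have, pointwise on $\calh$,
\[
v(t)=P_{t,s}v(s)+\sum_{j\ge1}P_{t,t+d_j}\Delta_{t+d_j,t+2d_j}.
\]
By (\ref{flow}), the $j$-th term at $x+hk_\eps$ is at most
$Cd_j(w(x)+h^2d_j^{-2\nu})$, uniformly in $\eps$. This is summable because $2\nu<1$. So
$v(t,x+hB)$ exists and is given by the same series. The terms with $d_j<h^2$ contribute
$O(h^2)$, both at $x+hB$ and at $x$. By (\ref{interp}), every other term has difference
quotient at most $Cw(x)d_j^\kappa$. Dominated convergence gives differentiability and the
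estimate. The estimate and the continuity of $\zeta_{\cdot,s}$ imply that $\nabla^Bv$ is
continuous. To identify $Z$, sum (\ref{Zapprox}) over a partition and let its mesh tend to
zero.
\end{proof}

\begin{proposition}\label{reg}
Under Hypotheses \ref{hypf} and \ref{hyppsi}, $v(t,x)=Y^{t,x}_t$ is $B$-differentiable
for $t<T$. The function $\nabla^Bv$ is continuous on $[0,T)\times\calh$, and
\[
\|\nabla^Bv(t)\|\le C(T-t)^{-1/2},\qquad Z^{t,x}_s=\nabla^Bv(s,X^{t,x}_s)\quad\text{a.e.}
\]
\end{proposition}

\begin{proof}
Since $\Delta_{t,s}(x)=\E\int_t^sg_r^{t,x}dr$, Hypothesis \ref{hyppsi} and (\ref{gbounds})
give
\begin{equation}\label{Delta}
\|\Delta_{t,s}\|_\omega\le C\sqrt{s-t},\qquad
|\Delta_{t,s}(x)|\le C(s-t)w(x)+K\sqrt{s-t}\,\Big(\E\int_t^s|Z^{t,x}_r|^2dr\Big)^{1/2}.
\end{equation}
Fix $\tau<T$. Put $\kappa=(1-\vartheta)/2$, $d_j=2^{-j}(T-\tau)/4$ and
\[
N_j=\sup\{\|\zeta_{r,s}\|:\ 0\le r\le\tau+3d_j,\ r+d_j\le s\le T\}.
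\]
By (\ref{interp}), $N_0\le C(T-\tau)^{-1/2}$. We claim that
\begin{equation}\label{recursion}
1+N_j\le(1+Cd_j^\kappa)(1+N_{j-1}),\qquad j\ge1 .
\end{equation}

Let $d=d_j$, and let $(r,s)$ be one of the pairs defining $N_j$. We may assume
$s<r+2d$, since otherwise $\|\zeta_{r,s}\|\le N_{j-1}$. For $r'\in[s,s+d]$ we have
$r'\le\tau+3d_{j-1}$ and $r'+d_{j-1}\le s+3d\le T$. Hence
$\|\zeta_{r',s+3d}\|\le N_{j-1}$. By (\ref{Zapprox}) on $[s,s+3d]$ and (\ref{gbounds}),
\[
\E\int_s^{s+d}|Z^{s,x}_{r'}|^2dr'\le Cd\,(1+N_{j-1})^2w(x)^2 .
\]
So (\ref{Delta}) gives $\|\Delta_{s,s+d}\|\le Cd(1+N_{j-1})$. Now
$\zeta_{r,s}=\zeta_{r,s+d}+\nabla^BP_{r,s}\Delta_{s,s+d}$. The first term has norm at most
$N_{j-1}$. By (\ref{interp}) the second has norm at most
\[
Cd^{-1/2}\big(d(1+N_{j-1})\big)^{1-\vartheta}d^{\vartheta/2}\le Cd^\kappa(1+N_{j-1}).
\]
This proves (\ref{recursion}).

The product $\prod_j(1+Cd_j^\kappa)$ is bounded independently of $\tau$. Therefore
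$\|\zeta_{\tau,s}\|\le C(T-\tau)^{-1/2}$ for all $\tau<s\le T$. Using (\ref{Zapprox}) and
(\ref{Delta}) once more, we get $\|\Delta_{t,s}\|\le C_\tau(s-t)$ for $t<s\le\tau$.
Lemma \ref{dyadic}(ii) now applies on every interval $[0,\tau]$ with $\tau<T$.
\end{proof}

\section{The Hamilton-Jacobi-Bellman equation}

\begin{definition}\label{mild}
A function $v$ is a mild solution of (\ref{HJB}) if:
\begin{itemize}
\item[\rm(i)] $v\in C([0,T]\times\calh)$ and $|v|\le Cw$;
\item[\rm(ii)] $v(t)$ is $B$-differentiable for $t<T$, $\nabla^Bv$ is continuous on
$[0,T)\times\calh$, and $\|\nabla^Bv(t)\|\le C(T-t)^{-1/2}$;
\item[\rm(iii)] $D_\delta v\to\nabla^Bv$ pointwise on $[0,T)\times\calh$ as
$\delta\downarrow0$;
\item[\rm(iv)] $\displaystyle v(t)=P_{t,T}\Phi+\int_t^TP_{t,s}
\big[\Psi(s,\cdot,\nabla^Bv(s,\cdot))\big]\,ds$ for all $t\in[0,T]$.
\end{itemize}
\end{definition}

Condition (iii) corresponds to the formula for the joint quadratic variation in
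\cite[Proposition 2.8]{Ma}, which is deduced there from G\^ateaux differentiability.

\begin{theorem}\label{main}
Assume Hypotheses \ref{hypf} and \ref{hyppsi}. Then (\ref{HJB}) has exactly one mild
solution, namely $v(t,x)=Y^{t,x}_t$, and $\sup_t\|v(t)\|_\omega<\infty$. In case {\rm(H)}
it is also the only function with $\sup_t\|v(t)\|_\omega<\infty$ which satisfies
{\rm(i)}, {\rm(ii)} and {\rm(iv)}.
\end{theorem}

\begin{proof}
{\em Existence.} Section 3 gives (i) and (ii), and then Lemma \ref{joint} gives (iii).
Taking expectations in (\ref{BSDE}) and inserting $Z=\nabla^Bv(\cdot,X)$ gives (iv).

{\em Uniqueness.} Let $v$ satisfy (i), (ii) and (iv). Put $X=X^{t,x}$ and
$g_r=\Psi(r,X_r,\nabla^Bv(r,X_r))$. By the Markov property,
\[
v(s,X_s)+\int_t^sg_r\,dr=\E^{\calf_s}\Big[\Phi(X_T)+\int_t^Tg_r\,dr\Big].
\]
This is a square integrable martingale. So (\ref{ito}) holds with some
$Z\in L^2(\Omega\times[t,T])$, and $g$ is square integrable up to every time $\tau<T$.

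If (iii) holds, Lemma \ref{joint} gives $Z=\nabla^Bv(\cdot,X)$. Suppose instead that we are
in case (H) and that $\sup_t\|v(t)\|_\omega<\infty$. Then
$\|\Delta_{t,s}\|\le C_\tau(s-t)$ and $\|\Delta_{t,s}\|_\omega\le C$ on $[0,\tau]$, and
Lemma \ref{dyadic}(ii) with $\vartheta<\frac12$ gives the same identity. In both cases
$(v(\cdot,X),Z)$ solves (\ref{BSDE}), whence $v(t,x)=Y^{t,x}_t$.
\end{proof}

The data of \cite[Theorem 4.1]{Ma} fall under case (H), with $\alpha=1$ and
$w(x)=1+|x|^2$. For them our solution is the one found there. The two meanings of
$\nabla v\,B$ also agree, because both are continuous and represent $Z^{t,x}$ for every
$(t,x)$.

We now show that the condition $a>1$ cannot be weakened.

\begin{lemma}\label{legendre}
Let $T$ range over a compact subset of $(0,\infty)$. There are $\ell_{n,T}\in\calh^*$,
$n\ge1$, smooth in $T$, such that
\[
\ell_{n,T}(k_T)=n,\qquad\int_0^T\ell_{n,T}(k_t)^2dt\le C,\qquad
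|\partial_T^i\ell_{n,T}|_{\calh^*}\le C^n\quad(i=0,1,2).
\]
\end{lemma}

\begin{proof}
Let $m_j(x)=\frac{j!}{(2j+1)!}\int_0^\infty\xi^{2j+1}e^{-\xi^2/4}x(\xi)\,d\xi$. Gaussian
integrals give
\[
|m_j|_{\calh^*}\le C^{j+1},\qquad m_j(k_t)=(1+t)^{-3/2}\Big(\frac t{1+t}\Big)^j .
\]
With the Legendre polynomials $L_i$, put
$p(z)=\frac1n\sum_{i<n}(2i+1)L_i(2z-1)=\sum_jp_jz^j$. Then $p(1)=n$, $\int_0^1p^2=1$ and
$\sum|p_j|\le C^n$. The functional $\ell_{n,T}=(1+T)^{3/2}\sum_jp_j(1+1/T)^jm_j$ satisfies
\[
\ell_{n,T}(k_t)=\Big(\frac{1+T}{1+t}\Big)^{3/2}p\Big(\frac{t(1+T)}{T(1+t)}\Big),
\]
and has the required properties.
\end{proof}

We will twice use the following observation. If $|g_n|\le1$ and $g_n$ has Lipschitz
constant at most $C^n$, then, uniformly over sets ${\cal J}$ of positive integers,
\begin{equation}\label{lacunary}
\sum_{j\in{\cal J}}2^{-j}g_{2^j}\quad\text{is bounded and has modulus of continuity }C'\omega_1 .
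\end{equation}
Indeed, at distance $r<1$ the indices with $C^{2^j}\le r^{-1/2}$ contribute at most
$\sqrt r$, and the others contribute at most $C'\omega_1(r)$.

\begin{theorem}\label{sharp}
Let $f=0$, $M=0$ and $\Psi=0$. There is a bounded $\Phi$ with modulus of continuity
$C\omega_1$ for which no function satisfies both {\rm(ii)} and {\rm(iv)} of Definition
\ref{mild}.
\end{theorem}

\begin{proof}
Take $\Phi=\sum_{j\ge1}2^{-j}\tanh\ell_{2^j,T}$. Condition (iv) forces
$v(0)=P_{0,T}\Phi$. The variables $G_j=\ell_{2^j,T}(X^{0,0}_T)$ are centered Gaussian with
bounded variances, and
\[
\frac{v(0,hB)-v(0,0)}h=\sum_{j\ge1}\E\,\frac{\tanh(G_j+2^jh)-\tanh G_j}{2^jh}.
\]
Each term is nonnegative and tends to $\E\tanh'(G_j)\ge c>0$ as $h\to0$. So the quotient
tends to $+\infty$.
\end{proof}

\section{Synthesis of the optimal control}

Let $\calu\subset\R$ be compact.

\begin{hypothesis}\label{hypL}
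$\Phi\in C_\omega$. The function $L(s,x,u)$ is measurable, continuous in $u\in\calu$, and
$\sup_{s,u}\|L(s,\cdot,u)\|_\omega<\infty$.
\end{hypothesis}

The hamiltonian $\Psi(s,x,z)=\min_{u\in\calu}\{zu+L(s,x,u)\}$ then satisfies Hypothesis
\ref{hyppsi}. Let $\Gamma(s,x,z)$ be the set of minimizers and $\hat u(s,x,z)$ a
measurable selection. No condition on $\Psi$ remains to be checked. For instance, if
$\calu=[-1,1]$ and $L$ does not depend on $u$, then $\Psi=L-|z|$; this bang-bang problem
is excluded in \cite{Ma}.

An admissible control system consists of a filtered probability space, a Wiener process on
it, a predictable $\calu$-valued control $u$, and the solution $X^u$ of (\ref{state}) with
$h=0$. We write $J$ for the first cost in (\ref{costs}).

\begin{theorem}\label{control}
Assume Hypotheses \ref{hypf} and \ref{hypL}. Every admissible control system has
$J\ge v(t,x)$. Equality holds exactly when
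$u_s\in\Gamma(s,X^u_s,\nabla^Bv(s,X^u_s))$ almost everywhere. The closed loop equation
with feedback $\hat u(s,x,\nabla^Bv(s,x))$ has a weak solution, and it is optimal.
Moreover $v(t,x)$ is the infimum of $J$ over controls adapted to a given Wiener process.
\end{theorem}

\begin{proof}
Let $\P^u$ be the Girsanov measure under which $W+\int u$ is a Wiener process. The moments
of $d\P/d\P^u$ are bounded uniformly in $u$. Under $\P^u$, the process $X^u$ is the
uncontrolled state. Writing $Z_s=\nabla^Bv(s,X^u_s)$, we get from Proposition \ref{reg}
\[
\Phi(X^u_T)=v(t,x)-\int_t^T\Psi(s,X^u_s,Z_s)\,ds+\int_t^TZ_s\,(u_s\,ds+dW_s).
\]
By the Cauchy-Schwarz inequality $\E(\int_t^TZ_s^2ds)^{1/2}<\infty$. So the stochastic
integral has mean zero, and
\begin{equation}\label{fundamental}
J=v(t,x)+\E\int_t^T\big[Z_su_s+L(s,X^u_s,u_s)-\Psi(s,X^u_s,Z_s)\big]ds .
\end{equation}
This gives the first two claims. The feedback is bounded and measurable, so the Girsanov
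theorem solves the closed loop equation.

For the last claim take a partition of $[t,T]$, and let $\underline s$ be the last
partition point not after $s$. The rule
$u_s=\hat u(s,X^u_{\underline s},Z_{\underline s})$ defines, step by step, a control
adapted to $W$. The integrand in (\ref{fundamental}) is then at most
\[
C|Z_s-Z_{\underline s}|
+C\big(w(X^u_s)+w(X^u_{\underline s})\big)\,\omega(|X^u_s-X^u_{\underline s}|).
\]
The law of $X^u$ under $\P^u$ does not depend on the partition. By the continuity of
$\nabla^Bv$ and dominated convergence, the time integral of this bound tends to zero in
$L^2(\P^u)$ with the mesh. Hence $J\to v(t,x)$.
\end{proof}

\section{The stationary Hamilton-Jacobi-Bellman equation}

From now on $f$ and $\Psi$ do not depend on time, and $w\equiv1$. We write $X^x=X^{0,x}$
and $P_s=P_{0,s}$. Note that Hypothesis \ref{hypf} is preserved, with a new constant, when
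$f(y)$ is replaced by $f(y)-My$ for any real $M$.

\begin{definition}
A bounded continuous function $v$ is a mild solution of (\ref{HJBs}) if it is
$B$-differentiable, $\nabla^Bv$ is bounded and continuous, $D_\delta v\to\nabla^Bv$
pointwise, and for every $T>0$
\begin{equation}\label{mildinf}
v=e^{-\mu T}P_Tv+\int_0^Te^{-\mu s}P_s\big[\Psi(\cdot,\nabla^Bv(\cdot))\big]\,ds .
\end{equation}
\end{definition}

We need one result on infinite horizon equations, see \cite{BrHu,HuTe}. If $\mu>0$,
$\Psi$ is uniformly Lipschitz in $z$ and $\Psi(\cdot,0)$ is bounded, then
\begin{equation}\label{BSDEinf}
dY^x_s=\big(\mu Y^x_s-\Psi(X^x_s,Z^x_s)\big)ds+Z^x_s\,dW_s,\qquad s\ge0,
\end{equation}
has a unique solution with $Y^x$ continuous and bounded and $Z^x$ locally square
integrable. Moreover $|Y^x|\le\mu^{-1}\sup|\Psi(\cdot,0)|$. This result places no
stability condition on the forward process.

\begin{theorem}\label{maininf}
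Assume Hypothesis \ref{hypf}, and let $\Psi$ satisfy Hypothesis \ref{hyppsi} with
$w\equiv1$. For every $M\in\R$ and every $\mu>0$, equation (\ref{HJBs}) has exactly one
mild solution, namely $v(x)=Y_0^x$. Moreover $Z^x=\nabla^Bv(X^x)$.
\end{theorem}

\begin{proof}
{\em Existence.} Subtract the equations for $x$ and $x'$. As in \cite{BrHu}, remove the
term containing $Z^x-Z^{x'}$ by a Girsanov transformation on $[0,T]$, and let
$T\to\infty$. The first bound in (\ref{flow}) holds pathwise, so we obtain
\[
|v(x)-v(x')|\le2K\int_0^\infty e^{-\mu s}\,\omega\big(Ce^{Cs}|x-x'|\big)\,ds .
\]
For $R\ge1$ we have $\omega_a(Rr)\le(1+\log R)^a\omega_a(r)$. So in case (L),
$v\in C_\omega$. In case (H) we have $\omega(Rr)\le R^{\alpha'}(r\wedge1)^{\alpha'}$ for
all $\alpha'\le\alpha$, so $v$ is H\"older continuous with any such exponent
$\alpha'<\mu/C$. After decreasing $\alpha$, again $v\in C_\omega$.

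By uniqueness for (\ref{BSDEinf}), $Y^x_s=v(X^x_s)$. Hence $v$ is the function associated
in Section 3 with the horizon $T=1$, the final datum $v$ and the generator
$\Psi(x,z)-\mu v(x)$. These data satisfy Hypothesis \ref{hyppsi}. Proposition \ref{reg}
and Theorem \ref{main}, at $t=0$, give all the required regularity. The same argument with
an arbitrary horizon identifies $Z^x$. The It\^o formula for $e^{-\mu s}Y^x_s$ then gives
(\ref{mildinf}).

{\em Uniqueness.} If $v$ is a mild solution, then
$e^{-\mu s}v(X^x_s)+\int_0^se^{-\mu r}\Psi(X^x_r,\nabla^Bv(X^x_r))\,dr$ is a bounded
martingale. So $v(X^x)$ has a decomposition (\ref{ito}), and $Z=\nabla^Bv(X^x)$ by Lemma
\ref{joint}. Thus $(v(X^x),Z)$ solves (\ref{BSDEinf}) with bounded first component.
\end{proof}

The threshold is the same as for the finite horizon.

\begin{theorem}\label{sharpinf}
Let $f=0$, $M=0$ and $\mu>0$. There is a bounded function $g$ with modulus of continuity
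$C\omega_1$ such that (\ref{HJBs}) with $\Psi(x,z)=g(x)$ has no mild solution.
\end{theorem}

\begin{proof}
By (\ref{mildinf}) the only candidate is $v_g=\int_0^\infty e^{-\mu t}P_tg\,dt$. Let
$x_0(\xi)=e^{-\xi}$ and $X=X^{x_0}$. Suppose that $I(g)=\nabla^Bv_g(x_0)$ exists for every
$g\in C_{\omega_1}$. The difference quotients are bounded linear functionals of $g$, so
$I$ is bounded on $C_{\omega_1}$ by the Banach-Steinhaus theorem. If $g$ is $C^1$ with
bounded derivative, then
\[
I(g)=\int_0^\infty e^{-\mu t}\,\E\,\nabla g(X_t)k_t\,dt .
\]
We construct such functions $g_n$ with $|g_n|\le1$, $|\nabla g_n|\le C^n$ and
$I(g_n)\ge cn$ for large $n$. In view of (\ref{lacunary}), this is a contradiction.

The idea is to read the elapsed time from the state. Let
$\pi_n(y)=\int_n^{n+1}e^\xi y(\xi)\,d\xi$, a functional of norm at most $e^{n+1}$. Since
$e^{t-\xi}$ solves the heat equation with boundary value $e^t$,
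\[
\pi_n(X_t)-e^t=\int_0^t\pi_n(k_{t-r})\,(dW_r-e^rdr).
\]
The formula for $k_t$ therefore gives
\begin{equation}\label{clock}
|\pi_n(k_t)|+\E|\pi_n(X_t)-e^t|\le Ce^{-cn^{3/2}},\qquad 0<t\le\sqrt n .
\end{equation}
Take $\chi\in C_c^\infty(1,2)$, not identically zero, and $\chi_0\in C_c^\infty(\R)$ equal
to $1$ on $[0,1]$, both with values in $[0,1]$. Define
\[
H_n(e^t,y)=\chi(t)\,\chi_0(|y|^2/n)\,\tanh\ell_{n,t}(y-e^{tA}x_0),
\]
extended by zero to $\R\times\calh$, and let $g_n(y)=H_n(\pi_n(y),y)$. The first two
derivatives of $H_n$ are bounded by $C^n$. By (\ref{clock}), uniformly for $t\le\sqrt n$,
\[
\E\,\nabla g_n(X_t)k_t=\E\,\nabla_yH_n(e^t,X_t)k_t+o(1)(1+|k_t|).
\]
For $t\in[1,2]$ the variable $\ell_{n,t}(X_t-e^{tA}x_0)$ is centered Gaussian with bounded
variance, and $\ell_{n,t}(k_t)=n$. So the first term on the right is at least
$cn\chi(t)$ for large $n$.

For $t\ge\sqrt n$ apply (\ref{basiceq}) on $[0,1]$, with $a\vartheta=2$, to
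$\phi=P_{t-1}g_n$ and $r=C^{-(n+t)}$. This gives
$|\E\nabla g_n(X_t)k_t|\le C(n+t)^2$, so these times contribute $o(1)$ to $I(g_n)$. Hence
$I(g_n)\ge cn$.
\end{proof}

The next example shows why Theorem \ref{maininf} asserts differentiability only along $B$.
Its data satisfy all the assumptions of \cite[Theorem 7.1]{Ma} except the one on $M$.

\begin{proposition}\label{nogateaux}
Let $f=0$, $M<-\mu$ and $\Psi(x,z)=\int_1^\infty\xi^{-2}\tanh x(\xi)\,d\xi$. Then the mild
solution of (\ref{HJBs}) is not G\^ateaux differentiable at $0$.
\end{proposition}

\begin{proof}
Let $x_1(\xi)=\xi^{-2}1_{\{\xi>1\}}$, an element of $\calh$. By Fatou's lemma,
\[
\liminf_{h\to0}\frac{v(hx_1)-v(0)}h\ge\int_1^\infty e^{(|M|-\mu)t}
\int_1^\infty\xi^{-2}(e^{tA}x_1)(\xi)\,\E\tanh'(X^0_t(\xi))\,d\xi\,dt .
\]
Let $R=2+\sqrt{8|M|}$, $t\ge1$ and $\xi\in[Rt,2Rt]$. Then $(e^{tA}x_1)(\xi)\ge ct^{-2}$.
The variance of $X^0_t(\xi)$ is $\int_0^te^{2|M|r}k_r(\xi)^2dr$, which is bounded because
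$2|M|r\le\xi^2/4r$. So the inner integral is at least $ct^{-3}$, and the right side is
infinite.
\end{proof}

\section{Synthesis of the optimal control: the infinite horizon case}

Let $L(x,u)$ satisfy Hypothesis \ref{hypL} with $w\equiv1$. Define $\Psi$, $\Gamma$ and
$\hat u$ as in Section 5. Let $J$ be the second cost in (\ref{costs}), and let $v$ be the
mild solution of (\ref{HJBs}).

\begin{theorem}
Assume Hypothesis \ref{hypf}, and let $M\in\R$ and $\mu>0$. Every admissible control
system has $J\ge v(x)$. Equality holds exactly when
$u_s\in\Gamma(X^u_s,\nabla^Bv(X^u_s))$ almost everywhere. The closed loop equation with
feedback $\hat u(x,\nabla^Bv(x))$ has a weak solution, and it is optimal.
\end{theorem}

\begin{proof}
Apply the argument for (\ref{fundamental}) to $e^{-\mu s}v(X_s^u)$ on $[0,T]$. Since $v$,
$\nabla^Bv$ and $L$ are bounded, we may let $T\to\infty$. With $Z_s=\nabla^Bv(X^u_s)$ this
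gives
\[
J=v(x)+\E\int_0^\infty e^{-\mu s}\big[Z_su_s+L(X^u_s,u_s)-\Psi(X^u_s,Z_s)\big]ds .
\]
On the canonical path space, the Girsanov measures of the bounded feedback are consistent
as $T$ varies. They define a weak solution of the closed loop equation for all times.
\end{proof}

\end{document}
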